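\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\Pa}{\mathcal P}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem 2.1}
\newtheorem*{thmB}{Theorem 3.1}
\newtheorem*{thmC}{Theorem 4.1}
\newtheorem*{remark}{Remark}

\title{A Bott--Samelson Theorem for Pseudo-Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the topology of pseudo-Riemannian manifolds whose spacelike geodesics are closed and of equal length, and prove a mod $2$ Bott--Samelson Theorem in every dimension and signature. As an application, a non-compact Lorentzian $n$-manifold of this kind, $n\geq 3$, has finite fundamental group and the mod $2$ cohomology ring of a compact rank one symmetric space of dimension $n-1$. No causality assumption is needed. For timelike geodesics the analogous statement is false: we construct simply connected Lorentzian manifolds, with arbitrarily large second Betti number, whose timelike geodesics are all simply closed and of equal length.
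\end{abstract}

\section{Introduction}

The Bott--Samelson Theorem states that a Riemannian manifold whose geodesics are simply closed and of equal length has the cohomology ring of a compact rank one symmetric space, or CROSS (\cite{Bott}, \cite{Samelson}). It is the basic topological result on manifolds all of whose geodesics are closed; see \cite[Chapter 7]{Besse}.

For an indefinite metric one can ask the geodesics of a single causal type to be closed. The models are de Sitter space for spacelike geodesics and anti-de Sitter space for timelike ones. Mounoud and Suhr extended Wadsley's Theorem to this setting and settled the topological problem for surfaces: a Lorentzian surface whose spacelike, or timelike, geodesics are closed is finitely covered by $S^1\times\R$ (\cite[Theorem 6.1]{MS}). Many such surfaces exist (\cite{Boucetta}, \cite{MS2}). Their arguments rest on intersections of curves and on the fundamental groups of surfaces, and we know of no counterpart of their theorem in higher dimensions.

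The Riemannian proofs do not carry over. The energy of a spacelike geodesic has infinite index and coindex. The unit spacelike vectors at a point form a non-compact set, and two points need not be joined by a geodesic. The contact version of the Bott--Samelson Theorem (\cite{FLS}) and the results on refocusing of light rays (\cite{CKS}, \cite{Bau}) start from a compact sphere of directions, which is missing here.

We call a metric \emph{spacelike Zoll} if its unit speed spacelike geodesics are all periodic with the same least period. They may have self-intersections, so the spacelike-SC-metrics of \cite{MS} are a special case. Our main result is the following.

\begin{thmA}
Let $(M,g)$ be a spacelike Zoll manifold of signature $(p,q)$, where $p\geq 1$ is the number of positive directions. Then $H^j(M;\Z_2)\neq 0$ for some $j\geq p$. If $H^j(M;\Z_2)=0$ for all $j>p$, then $M$ has the mod $2$ cohomology ring of a CROSS of dimension $p$.
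\end{thmA}

Samelson's proof in the Riemannian case uses a map $\R P^n\to M$, whose degree he finds by counting preimages. The same map is defined here, but there is no degree to count. We replace the count by a fixed point argument, in the style of Conner and Floyd \cite{CF}, for the involution exchanging two points of a geodesic. For a non-compact Lorentzian manifold the vanishing assumption holds automatically, and we obtain:

\begin{thmB}[abridged]
Let $(M,g)$ be a non-compact spacelike Zoll Lorentzian manifold of dimension $n\geq 3$. Then $\pi_1(M)$ is finite and $M$ has the mod $2$ cohomology ring of a CROSS of dimension $n-1$. If $(M,g)$ is globally hyperbolic, its Cauchy hypersurfaces are compact and $\pi_1(M)$ has order at most $2$.
\end{thmB}

Every CROSS occurs. The finiteness of $\pi_1(M)$ is the phenomenon found by Calabi and Markus \cite{CM} in constant curvature, with closed geodesics in place of the curvature assumption.

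On a surface the two causal types are exchanged by $g\mapsto -g$. In higher dimensions they behave very differently. Anti-de Sitter space is $S^1\times\R^{n-1}$, and one might expect closed timelike geodesics to force a similar topology. They do not.

\begin{thmC}[abridged]
There are simply connected Lorentzian manifolds with any prescribed second Betti number whose timelike geodesics are all simply closed of length $2\pi$. The smallest of these examples is $S^3\times\R$.
\end{thmC}

Finally, in dimensions $3$ and $4$ we dispense with the assumption of equal lengths (Theorem \ref{low}). In particular, the Cauchy hypersurfaces of globally hyperbolic $4$-manifolds all of whose spacelike geodesics are closed are exactly the spherical space forms.

\subsection*{Notation}
Manifolds and metrics are smooth, and $M$ is connected with universal cover $\wt M$. A Lorentzian $n$-manifold has signature $(n-1,1)$. Cohomology is singular, with coefficients in $\Z_2=\Z/2\Z$ unless stated otherwise. We write $\Sp=\{v\in TM,\ g(v,v)=1\}$, $\Phi$ for the geodesic flow on $\Sp$, $\gamma_v$ for the geodesic with initial velocity $v$, and $\sigma(v)=-v$. Thus $\sigma\Phi_s=\Phi_{-s}\sigma$. When $\Phi$ is periodic we scale $g$ so that its least period is $2\pi$.

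\section{The Bott--Samelson Theorem for pseudo-Riemannian Manifolds}

\begin{theorem}\label{main}
Let $(M,g)$ be a spacelike Zoll manifold of signature $(p,q)$ with $p\geq 1$, and let $m$ be the largest integer such that $H^m(M)\neq 0$. Then $m\geq p$. If $m=p$, then
$$H^*(M)\cong \Z_2[a]/(a^{k+1}),\qquad k\deg a=p,$$
and this is the mod $2$ cohomology ring of a CROSS of dimension $p$.
\end{theorem}

\begin{remark}
(i) Every CROSS occurs, for every $q$. Indeed, if $(N,g_N)$ is spacelike Zoll with period $2\pi$, so is
$$(\R\times N,\ -dt^2+\cosh^2(t)\,g_N),$$
which has one more negative direction. A spacelike geodesic of this warped product projects to a spacelike pregeodesic $c$ of $N$. It therefore lies in the totally geodesic immersed surface $\R\times c$, which is a de Sitter plane, and it closes after length $2\pi$, having run once along $c$.

(ii) The case $m>p$ occurs as well, even for simply connected manifolds: take the opposites of the metrics of section \ref{timelike}.

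(iii) For $q=0$ we recover the compactness of $M$ and Samelson's mod $2$ theorem.
\end{remark}

We begin with the spaces that enter the proof. Choose a positive definite subbundle $E\subset TM$ of rank $p$. Shrinking the $E^\perp$-component of a vector, and rescaling its $E$-component accordingly, retracts $\Sp$ onto the unit sphere bundle of $E$. This deformation preserves the fibers and commutes with $\sigma$. Hence $\D=\Sp/\sigma$ retracts onto the projective bundle of $E$. Let $w\in H^1(\D)$ be the class of the double cover $\Sp\to\D$. The Leray--Hirsch Theorem gives:

\begin{fact}\label{LH}
$H^*(\D)$ is a free $H^*(M)$-module with basis $1,w,\dots,w^{p-1}$. In particular $H^j(\D)=0$ for $j\geq m+p$.
\end{fact}

The space of ordered pairs of points on an unoriented spacelike geodesic is the manifold
$$\Pa=(\Sp\times\R/2\pi\Z)\big/\big((v,s)\sim(-v,-s)\big).$$
We identify $\D$ with the hypersurface $\{s=0\}$ and denote the inclusion by $i$. The projection $r\colon\Pa\to\D$, $[v,s]\mapsto[v]$, is a circle bundle with section $i$. Set
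$$f_0[v,s]=\gamma_v(0),\qquad f_1[v,s]=\gamma_v(s),\qquad \iota[v,s]=[\Phi_s v,-s].$$
Then $\iota$ is a smooth involution of $\Pa$ and $f_0\circ\iota=f_1$. The equality of the least periods enters only through the next lemma.

\begin{lemma}\label{fixed}
The fixed point set of $\iota$ is $\D$. The normal bundle of $\D$ has first Stiefel--Whitney class $w$, and $\iota$ acts on it by $-1$.
\end{lemma}

\begin{proof}
If $[v,s]$ is fixed, then either $\Phi_sv=-v$, or $\Phi_sv=v$ and $2s=0$. The first case is impossible, because $\sigma\Phi_s=\Phi_{-s/2}\,\sigma\,\Phi_{s/2}$ has no fixed point. In the second case $s=0$, because $\Phi_\pi$ has no fixed point. The normal bundle is $(\Sp\times\R)/((v,s)\sim(-v,-s))$, and $\iota$ reverses $s$.
\end{proof}

Let $i_*\colon H^{j-1}(\D)\to H^j(\Pa)$ be the Gysin map. Fix $x\in M$ and let $F\subset f_0^{-1}(x)$ be the set of $[v,s]$ with $v\in E_x$. It is a closed connected $p$-manifold, and a deformation retract of $f_0^{-1}(x)$.

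\begin{lemma}\label{basis}
Via $f_0^*$, the ring $H^*(\Pa)$ is a free $H^*(M)$-module with basis $r^*w^j$, $i_*w^j$, $0\leq j\leq p-1$. These classes restrict to a basis of $H^*(F)$. Moreover:
\begin{itemize}
\item[(1)] $H^j(\Pa,\D)=0$ for $j>m+p$;
\item[(2)] $i_*\colon H^{m+p-1}(\D)\to H^{m+p}(\Pa)$ is an isomorphism, and $\iota^*$ is the identity on $H^{m+p}(\Pa)$.
\end{itemize}
\end{lemma}

\begin{proof}
The restriction of $r$ to $\Pa\setminus\D$ is an interval bundle, hence a homotopy equivalence. So $r^*$ splits the long exact sequence
$$\cdots\to H^{j-1}(\D)\xrightarrow{\ i_*\ }H^j(\Pa)\to H^j(\Pa\setminus\D)\to\cdots.$$
Thus $i_*$ is injective and $H^j(\Pa)=r^*H^j(\D)\oplus i_*H^{j-1}(\D)$. Both maps are $H^*(M)$-linear, and the same decomposition holds for the circle bundle $F\to\R P^{p-1}$. The statements about bases now follow from Fact \ref{LH}.

Since $i^*$ is onto, $H^j(\Pa,\D)$ injects into $H^j(\Pa)$, which gives (1). For (2), note that $H^{m+p}(\D)=0$, and that $\iota^*i_*=i_*$ because $\iota$ fixes $\D$ pointwise.
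\end{proof}

For a space $Y$ with an involution $\iota$, let $H^*_\iota(Y)=H^*(Y\times_{\Z_2}S^\infty)$. This is an algebra over $H^*(\R P^\infty)=\Z_2[t]$. The forgetful map $\phi\colon H_\iota^*(Y)\to H^*(Y)$ is a ring homomorphism with $\phi(t)=0$. We need the following standard piece of Smith theory.

\begin{lemma}\label{smith}
Let $\iota$ be a smooth involution of a manifold $Y$, with fixed point set $Z$. If $H^j(Y,Z)=0$ for all $j>d$, then $\phi\big(H^d_\iota(Y,Z)\big)=(1+\iota^*)H^d(Y,Z)$.
\end{lemma}

\begin{proof}
The Gysin sequence of the double cover $Y\times S^\infty\to Y\times_{\Z_2}S^\infty$ reads
$$H^j(Y,Z)\xrightarrow{\ \tau\ }H^j_\iota(Y,Z)\xrightarrow{\ t\ }H^{j+1}_\iota(Y,Z)\xrightarrow{\ \phi\ }H^{j+1}(Y,Z),$$
where the transfer $\tau$ satisfies $\phi\tau=1+\iota^*$. Excising an invariant tubular neighborhood of $Z$ identifies $H^*_\iota(Y,Z)$ with the cohomology of a manifold relative to its boundary. So it vanishes in high degrees. As $t$ is injective on $H^j_\iota(Y,Z)$ for $j>d$, all these groups vanish. Hence $\tau$ is onto in degree $d$.
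\end{proof}

We also use Steenrod's construction (see \cite[Section 4.L]{Hatcher}). Let $\iota$ act on $M\times M$ by exchanging the factors. Every $z\in H^m(M)$ has a square $P(z)\in H^{2m}_\iota(M\times M)$ such that $\phi(P(z))=z\times z$, and whose restriction to the diagonal is
$$\sum_j Sq^j(z)\,t^{m-j}\in H^*(M)[t].$$
Applying this construction to two points of a loop is familiar from the study of free loop spaces; compare \cite{BO}.

\begin{proposition}\label{key}
Suppose that $m\leq p$. Then for every $z\in H^m(M)$,
$$i_*(z\,w^{p-1})=\begin{cases}0&\text{if } m<p,\\ f_0^*z\cdot f_1^*z&\text{if } m=p.\end{cases}$$
\end{proposition}

\begin{proof}
By Lemma \ref{fixed}, the equivariant Euler class of the normal bundle of $\D$ is $t+w$. So the equivariant Gysin map $i_*\colon H^*(\D)[t]\to H^{*+1}_\iota(\Pa)$ satisfies $i^*i_*y=(t+w)y$. It commutes with $\phi$. The map $f=(f_0,f_1)\colon\Pa\to M\times M$ is equivariant, so we can define
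$$\beta=t^{p-m}f^*P(z)+i_*\Big(z\sum_{j=0}^{p-1}t^jw^{p-1-j}\Big)\ \in H^{m+p}_\iota(\Pa).$$
Since $z$ has top degree, $Sq^jz=0$ for $j>0$. Since $f$ sends $\D$ to the diagonal, $i^*f^*P(z)=z\,t^m$. Therefore
$$i^*\beta=z\,t^p+z\,(t^p+w^p)=z\,w^p,$$
which vanishes by Fact \ref{LH}. Thus $\beta$ comes from $H^{m+p}_\iota(\Pa,\D)$.

By Lemma \ref{basis}(1) and Lemma \ref{smith}, $\phi(\beta)$ lies in $(1+\iota^*)H^{m+p}(\Pa)$. This group is zero by Lemma \ref{basis}(2). Setting $t=0$ in the definition of $\beta$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z$ be any nonzero element of $H^m(M)$. By Lemma \ref{basis}, the class $i_*(zw^{p-1})=f_0^*z\cdot i_*w^{p-1}$ is nonzero. So Proposition \ref{key} excludes $m<p$.

From now on $m=p$. Let $\lambda\colon H^*(\Pa)\to H^{*-p}(M)$ be the coefficient of $i_*w^{p-1}$ in the basis of Lemma \ref{basis}. It satisfies $\lambda(f_0^*b\cdot y)=b\,\lambda(y)$. Applying $\lambda$ to Proposition \ref{key} gives $z\,\lambda(f_1^*z)=z$, that is,
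\begin{equation}\label{degree}
\lambda(f_1^*z)=1\in H^0(M).
\end{equation}
Let $e=f_1|_F$. The other basis elements have degree less than $p$, so \eqref{degree} says that $e^*z$ is the nonzero element of $H^p(F)$.

Next we construct a left inverse of $e^*$. By Lemma \ref{basis}, the restriction $H^*(\Pa)\to H^*(F)$ is onto, and its kernel is the ideal generated by $f_0^*H^{>0}(M)$. This ideal is annihilated by $f_0^*z$. Hence, for $y\in H^*(F)$ and any extension $\hat y\in H^*(\Pa)$ of $y$, the class
$$R(y)=\lambda\big(\iota^*(f_0^*z\cdot\hat y)\big)=\lambda(f_1^*z\cdot\iota^*\hat y)\in H^*(M)$$
depends only on $y$. The map $R$ preserves degrees, and $R(1)=1$ by \eqref{degree}. For $b\in H^*(M)$ we may extend $e^*b\cdot y$ by $f_1^*b\cdot\hat y$. As $\iota^*f_1^*b=f_0^*b$, we find
\begin{equation}\label{linear}
R(e^*b\cdot y)=b\,R(y).
\end{equation}
In particular $R\circ e^*$ is the identity, and $e^*$ is injective.

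Let $b\neq0$ be homogeneous. Poincar\'e duality in $F$ provides a homogeneous $y$ with $e^*b\cdot y=e^*z$, and then $b\,R(y)=z$ by \eqref{linear}. So the set $J=\{j,\ H^j(M)\neq0\}$ is symmetric under $j\mapsto p-j$.

View $\R P^p$ as the ball of radius $\pi$ in $E_x$ with antipodal boundary points identified. Since $\gamma_v(\pi)=\gamma_v(-\pi)$, the exponential map induces Samelson's map
$$\bar e\colon\R P^p\to M.$$
The map $e$ factors through $\bar e$, via $[v,s]\mapsto sv$ for $0\leq s\leq\pi$. Hence $\bar e^*$ embeds $H^*(M)$ into $H^*(\R P^p)=\Z_2[h]/(h^{p+1})$, with image spanned by the $h^j$, $j\in J$.

Consequently $J$ is closed under those sums that do not exceed $p$. It is also closed under differences: if $j\leq j'$ lie in $J$, so do $j+(p-j')$ and, by symmetry, $j'-j$. Thus $J$ consists of the multiples of its least positive element $d$ up to $p$, and $d$ divides $p$. This proves that $H^*(M)\cong\Z_2[a]/(a^{k+1})$ with $\deg a=d$ and $kd=p$.

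If $k=1$, this is the ring of $S^p$. For a space with this cohomology ring and $k\geq2$, Adams \cite{Adams} proved that $d\in\{1,2,4,8\}$, and Toda \cite{Toda} that $d=8$ forces $k=2$. These are the rings of the real, complex and quaternionic projective spaces and of the Cayley plane.
\end{proof}

\section{The Lorentzian Case}

\begin{theorem}\label{lor}
Let $(M,g)$ be a spacelike Zoll Lorentzian manifold of dimension $n\geq3$.
\begin{itemize}
\item[(1)] If $M$ is not compact, then $\pi_1(M)$ is finite and $\wt M$ has exactly two ends. Each of $M$ and $\wt M$ has the mod $2$ cohomology ring of a CROSS of dimension $n-1$.
\item[(2)] If $M$ is compact, then $\pi_1(M)$ is virtually cyclic.
\item[(3)] If $(M,g)$ is globally hyperbolic, then $M$ is diffeomorphic to $\R\times\Sigma$, where the Cauchy hypersurface $\Sigma$ is compact and $\pi_1(\Sigma)$ has order at most $2$.
\end{itemize}
\end{theorem}

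The proof requires two lemmas. Tildes denote the objects attached to $\wt M$.

\begin{lemmaloc-placeholder}\end{lemmaloc-placeholder}
\begin{lemma}\label{cover}
Suppose that $p\geq2$ and $\Phi_{2\pi}=\mathrm{id}$. Then $\wt\Phi_{2\pi}$ is the differential of a central deck transformation $\zeta$ with $\zeta^2=1$. In particular $\wt\Phi$ is periodic. If $M$ is spacelike Zoll, so is $\wt M$.
\end{lemma}

\begin{proof}
As $p\geq 2$, the space $\wt\Sp$ is connected, and $\wt\Sp\to\Sp$ is a normal covering with group $\pi_1(M)$. The map $\wt\Phi_{2\pi}$ covers the identity, so it equals $d\zeta$ for some $\zeta\in\pi_1(M)$. Deck transformations commute with the flow, so $\zeta$ is central. They also commute with $\sigma$, while $\sigma\wt\Phi_{2\pi}\sigma=\wt\Phi_{-2\pi}$. Hence $\zeta=\zeta^{-1}$. If $M$ is spacelike Zoll, every orbit of $\wt\Phi$ has least period $2\pi$ when $\zeta=1$, and $4\pi$ otherwise.
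\end{proof}

The second lemma is a classical argument from the theory of ends.

\begin{lemma}\label{ends}
Suppose that $\wt M$ is non-compact of dimension $n$, and that $H^{n-1}(\wt M;\mathbb F)$ has dimension $1$ for some field $\mathbb F$. Then $\wt M$ has exactly two ends. If $\pi_1(M)$ is infinite, then $M$ is compact and $\pi_1(M)$ is virtually cyclic.
\end{lemma}

\begin{proof}
By Poincar\'e duality $H^1_c(\wt M;\mathbb F)$ has dimension $1$. As $\wt M$ is simply connected and non-compact, this dimension is the number of ends minus one.

Choose a compact connected set $K$ whose complement has exactly two components $U_\pm$, neighborhoods of the two ends. If $\pi_1(M)$ is infinite, some element $\psi$ fixes both ends and moves $K$ off itself, say $\psi K\subset U_+$. The connected set $K\cup U_-$ misses $\psi K$, so it lies in $\psi U_-$. Equivalently, $\psi(K\cup U_+)\subset U_+$.

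The sets $\psi^jU_+$, $j\in\Z$, are therefore strictly decreasing, and their boundaries form a locally finite family. Their intersection and their union are open and closed, so they equal $\emptyset$ and $\wt M$ respectively. Hence the translates of the relatively compact set $U_+\setminus\psi U_+$ by the powers of $\psi$ cover $\wt M$. So $M$ is compact and $\langle\psi\rangle$ has finite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lor}, parts (1) and (2)]
Here $p=n-1$. A connected non-compact $n$-manifold has no cohomology in degrees greater than $n-1$. So Theorem \ref{main} applies with $m=p$ to $M$ if $M$ is non-compact. By Lemma \ref{cover}, it also applies to $\wt M$ if $\wt M$ is non-compact, and Lemma \ref{ends} then gives the remaining assertions. If $\wt M$ is compact, $\pi_1(M)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lor}, part (3)]
A globally hyperbolic manifold is diffeomorphic to $\R\times\Sigma$, with $\Sigma$ a smooth Cauchy hypersurface (\cite{BS}). By part (1), $H^{n-1}(\Sigma)\neq0$, so $\Sigma$ is compact, and $\Gamma=\pi_1(\Sigma)$ is finite. This settles the case $p=2$. Assume that $p\geq3$. We show that $\Gamma=\langle\zeta\rangle$.

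The spacelike geodesics of $M'=\wt M/\langle\zeta\rangle$ have period $2\pi$, so Samelson's map lifts to $M'$. Since $\bar e^*$ is injective, $H^p(M)\to H^p(M')$ is nonzero. This means that the corresponding covering of $\Sigma$ has odd degree. Thus, if $\Gamma\neq\langle\zeta\rangle$, then $\Gamma$ contains a subgroup $G$ of odd prime order $\ell$.

Let $X=\wt\Sp/S^1$ be the manifold of oriented spacelike geodesics of $\wt M$. The group $G$ acts freely on $X$. Indeed, if $d\psi(v)=\wt\Phi_sv$ with $\psi\in\Gamma$, then $s$ is a period of a geodesic of $M$, so $s\in2\pi\Z$ and $\psi\in\langle\zeta\rangle$. Both $X$ and $X/G$ are bases of principal circle bundles whose total spaces are homotopy equivalent to compact manifolds. So their integral homology is finitely generated, and their Euler characteristics do not depend on the coefficient field. Floyd's formula (\cite[Chapter III]{Bredon}) gives $\chi(X)=\ell\,\chi(X/G)$.

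On the other hand, $G$ acts trivially on $H^*(\wt M)$, which has dimension at most $1$ in each degree. Representations of $G$ over $\Z_2$ are semisimple. The Gysin sequences of $\wt\Sp\to\wt M$ and $\wt\Sp\to X$ then show that $G$ acts trivially on $H^*(X)$. Hence $H^*(X/G)=H^*(X)$, and we conclude that $\chi(X)=0$.

We reach a contradiction by proving that $\chi(X)>0$. Suppose that $X$ has cohomology in some odd degree, and let $j\leq j'$ be the least and the greatest such degrees. By the Gysin sequence, $H^j(X)$ injects into $H^j(\wt\Sp)$, and $H^{j'+1}(\wt\Sp)\neq0$.

If $p$ is odd, the simply connected manifold $\wt M$ has the cohomology of $S^p$. Then $H^*(\wt\Sp)$ is concentrated in degrees $0,p-1,p,2p-1$, which gives $j\geq p>j'$. So $X$ has no cohomology in odd degrees, and $\chi(X)>0$.

If $p$ is even, $H^*(\wt M)$ is concentrated in even degrees at most $p$. The classes of even degree in $H^*(\wt\Sp)$ then have degree at most $p$. Those of odd degree have degree at least $p-1$, and $\dim H^{p-1}(\wt\Sp)\leq1$. So $j=j'=p-1$, and the odd cohomology of $X$ has dimension at most $1$. Finally $H^1(\wt\Sp)=0$, so the Euler class of $\wt\Sp\to X$ is a nonzero element of $H^2(X)$. Hence $\chi(X)\geq 2-1>0$.
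\end{proof}

\section{The Timelike Construction}\label{timelike}

\begin{theorem}\label{examples}
Let $k$, $d_1,\dots,d_k$ and $a_1,\dots,a_k$ be positive integers. Let $Q$ be the circle bundle over $\C P^{d_1}\times\dots\times\C P^{d_k}$ with Euler class $\sum a_jh_j$, where the $h_j$ are the hyperplane classes. Then $Q\times\R^k$ carries a real-analytic Lorentzian metric whose timelike geodesics are all simply closed of length $2\pi$.
\end{theorem}

If all the $a_j$ equal $1$, the Euler class is primitive, so $Q$ is simply connected and $b_2(Q)=k-1$. For $k=1$ we obtain $S^{2d+1}\times\R$.

The metric is a quotient of an open subset of anti-de Sitter space by a torus. Quotients of anti-de Sitter space along Killing fields are familiar in physics; see for example \cite{FMRS}. The point here is that the open subset can be chosen so that the relevant geodesics never leave it.

On $\C\oplus\C^{d_1+1}\oplus\dots\oplus\C^{d_k+1}$ consider the real scalar product with
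$$\langle z,z\rangle=-r_0^2+\sum_{j\geq1}r_j^2,\qquad r_j=|z_j|.$$
Anti-de Sitter space is $A=\{\langle z,z\rangle=-1\}$. Its unit speed timelike geodesics are the curves $\gamma(s)=\gamma(0)\cos s+\dot\gamma(0)\sin s$. Set $N=1+\sum a_j$ and
$$T=\{(\tau_0,\dots,\tau_k)\in(S^1)^{k+1},\ \tau_0^N=\tau_1^{a_1}\cdots\tau_k^{a_k}\}.$$
This torus acts isometrically on $A$, by multiplying $z_j$ by $\tau_j$. Its Lie algebra is given by $N\xi_0=\sum a_j\xi_j$, and the Killing field $K_\xi=(i\xi_0z_0,\dots,i\xi_kz_k)$ satisfies
$$\langle K_\xi,K_\xi\rangle=\sum_{j\geq1}r_j^2\xi_j^2-\frac{r_0^2}{N^2}\Big(\sum_{j\geq1}a_j\xi_j\Big)^2.$$
Let $U\subset A$ be the set where this is positive for all $\xi\neq0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{U}
U=\Big\{z\in A,\ \text{all } r_j>0\ \text{ and }\ r_0^2\sum_{j\geq1}\frac{a_j^2}{r_j^2}<N^2\Big\}.
\end{equation}
The torus acts freely on $U$ with spacelike orbits. So $M=U/T$ has a real-analytic Lorentzian metric for which $U\to M$ is a pseudo-Riemannian submersion.

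\begin{fact}\label{topology}
$M$ is diffeomorphic to $Q\times\R^k$.
\end{fact}

\begin{proof}
As $r_0^2=1+\sum r_j^2$, we have $U=B\times S^1\times\prod S^{2d_j+1}$, where $B$ is the set of $(r_1,\dots,r_k)$ allowed by \eqref{U}. It contains the point $r_j^2=a_j$, because $N(N-1)<N^2$. In the coordinates $\log r_j$, the left-hand side of the inequality in \eqref{U} is a positive combination of exponentials of linear forms. So $B$ is open and convex in these coordinates, hence diffeomorphic to $\R^k$.

The other factor is a principal $(S^1)^{k+1}$-bundle over $\prod\C P^{d_j}$. Its quotient by $T$ is the circle bundle associated with the character $\tau_0^N\prod\tau_j^{-a_j}$, whose Euler class is $\pm\sum a_jh_j$.
\end{proof}

The geodesics of $M$ are the projections of the geodesics of $U$ that are orthogonal to the orbits (\cite[Chapter 7]{ONeill}). So let $\gamma=(z_0,\dots,z_k)$ be a unit speed timelike geodesic of $A$ with $\langle\dot\gamma,K_\xi\rangle=0$ for all $\xi$. This condition holds for all $s$ as soon as it holds for one. Since $\ddot z_j=-z_j$, the Euclidean scalar product $I_j$ of $\dot z_j$ and $iz_j$ is constant. Orthogonality reads $\xi_0I_0=\sum\xi_jI_j$ for all $\xi$, that is,
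$$I_j=a_jI_0/N\qquad(j\geq1).$$

\begin{fact}\label{stay}
All the $I_j$ are nonzero, and $\gamma$ is contained in $U$.
\end{fact}

\begin{proof}
The vectors $\dot\gamma$ and $i\gamma$ are both timelike and tangent to $A$, so they are not orthogonal. Their scalar product is $-I_0+\sum I_j=-I_0/N$. Hence no $I_j$ vanishes, and no $z_j(s)$ vanishes. For $\xi\neq0$, the vector $K_\xi(\gamma(s))$ is then nonzero and orthogonal to the timelike vector $\dot\gamma(s)$. So it is spacelike.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
By Fact \ref{stay}, every unit speed timelike geodesic of $M$ is the projection of a whole geodesic $\gamma$ as above, so it is $2\pi$-periodic. It remains to see that it is simple. We may assume that $I_0>0$. Suppose that $\gamma(s')=\tau\cdot\gamma(s)$ with $\tau\in T$ and $0<s'-s<2\pi$.

If $s'-s=\pi$, then $\tau=(-1,\dots,-1)$. This element is not in $T$, because $N$ and $\sum a_j$ have different parities.

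Otherwise $\gamma$ lies in the real span of $\gamma(s)$ and $\gamma(s')$, so each $z_j$ stays in one complex line. Its argument $\theta_j$ in that line satisfies $r_j^2\dot\theta_j=I_j>0$. As $z_j$ runs once around a centered ellipse, $\theta_j$ increases by $2\pi$ over a period. Hence $\theta=N\theta_0-\sum a_j\theta_j$ also increases by $2\pi$ over a period. By \eqref{U},
$$\dot\theta=\frac{I_0}{Nr_0^2}\Big(N^2-r_0^2\sum_{j\geq1}\frac{a_j^2}{r_j^2}\Big)>0.$$
So $0<\theta(s')-\theta(s)<2\pi$. But $\tau\in T$ means that this difference lies in $2\pi\Z$, a contradiction.
\end{proof}

\begin{remark}
For $k=d_1=a_1=1$ the metric is
$$d\rho^2+\sinh^2\!\rho\,(\omega_1^2+\omega_2^2)-\frac{\sinh^2\!\rho\,\cosh^2\!\rho}{3\sinh^2\!\rho-1}\,\omega_3^2$$
on $\{\sinh\rho>1/\sqrt3\}\times S^3$, where the $\omega_j$ form a left-invariant orthonormal coframe of the unit sphere. It is timelike complete, but not spacelike complete.
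\end{remark}

\section{The $3$- and $4$-Dimensional Cases}

Equality of the lengths is not automatic, even on simply connected manifolds. Take the warped product of the remark following Theorem \ref{main}, with $N$ a round sphere of radius $1/2$. Its spacelike geodesics contained in $\{t=0\}$ have length $\pi$, and all the others have length $2\pi$. In low dimensions we can allow for such exceptional geodesics.

\begin{theorem}\label{low}
Let $(M,g)$ be a Lorentzian manifold of dimension $n=3$ or $4$ all of whose spacelike geodesics are closed. If $M$ is not compact, then $\pi_1(M)$ is finite, and $\wt M$ has two ends and the rational cohomology of $S^{n-1}$. If $M$ is compact, then $\pi_1(M)$ is virtually cyclic.
\end{theorem}

\begin{proof}
The manifold $\Sp$ is connected. By the pseudo-Riemannian Wadsley Theorem, applied with the Sasaki metric, the flow $\Phi$ is periodic (\cite[Section 2]{MS}). By Lemmas \ref{cover} and \ref{ends}, it suffices to prove the following: if $M$ is simply connected and non-compact, it has the rational cohomology of $S^{n-1}$.

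In this proof coefficients are rational. Write $H^*=H^*(\Sp)$ and $C^*=H^*_{S^1}(\Sp)$. The circle acts with finite stabilizers, so $C^*=H^*(\Sp/S^1)$ vanishes in high degrees. Consider the Gysin sequence
$$\cdots\to C^{j-2}\xrightarrow{\ u\ }C^j\to H^j\xrightarrow{\ \Delta\ }C^{j-1}\xrightarrow{\ u\ }C^{j+1}\to\cdots.$$
The involution $\sigma$ reverses the circle. So $\sigma^*$ commutes with $C^j\to H^j$ and anticommutes with $u$ and $\Delta$.

\emph{The case $n=3$.} Up to homotopy $\Sp$ is an oriented circle bundle over $M$. So $\sigma^*=1$ on $H^*$, and $H^j=0$ for $j\geq4$. Then $u$ is injective on $C^j$ for $j\geq3$, and these groups vanish. Hence $\Delta$ maps $H^3$ onto $C^2$ and $H^2$ onto $C^1$, so that $\sigma^*=-1$ on $C^1$ and $C^2$.

It follows that the maps $C^1\to H^1$ and $C^2\to H^2$ are zero. The first is injective, so $C^1=0$, and then $H^2=0$. The map $\Delta\colon H^1\to C^0$ is zero because $\sigma^*=1$ on both sides, so $H^1=0$. By the Gysin sequence of $\Sp\to M$, the Euler class of $E$ is nonzero and spans $H^2(M)$.

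\emph{The case $n=4$.} Up to homotopy $\Sp$ is an oriented $S^2$-bundle over $M$. So $H^*=H^*(M)\oplus y\,H^*(M)$, with $\deg y=2$ and $\sigma^*y=-y$. Give an eigenvector of $\sigma^*$ of degree $j$ and eigenvalue $(-1)^\epsilon$ the weight $j+2\epsilon\in\Z/4\Z$, and denote weights by subscripts. The Gysin sequence becomes
$$H_{(\nu-1)}\xrightarrow{\ \Delta\ }C_{(\nu)}\xrightarrow{\ u\ }C_{(\nu)}\to H_{(\nu)}\xrightarrow{\ \Delta\ }C_{(\nu+1)},$$
with $u$ nilpotent, and $H_{(\nu)}=H^\nu(M)\oplus yH^\nu(M)$ for $\nu=0,1,2,3$.

Since $H_{(1)}=0$, the map $u$ is onto on $C_{(1)}$ and injective on $C_{(2)}$. So both spaces vanish. Thus $\Delta$ embeds $H^2(M)$ in $C^1$, which itself embeds in $H^1=0$. Hence $H^2(M)=0$, so $H_{(2)}=0$ and $C_{(3)}=0$. We are left with the exact sequence
$$0\to H_{(3)}\to C_{(0)}\xrightarrow{\ u\ }C_{(0)}\to H_{(0)}\to0.$$
As $u$ is nilpotent with $2$-dimensional cokernel, $C_{(0)}$ is finite-dimensional and $\dim H_{(3)}=2$. That is, $\dim H^3(M)=1$.
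\end{proof}

\begin{corollary}
Let $\Sigma$ be a connected manifold of dimension $2$ or $3$.
\begin{itemize}
\item[(1)] $\Sigma$ is a Cauchy hypersurface of a Lorentzian manifold all of whose spacelike geodesics are closed if and only if it is diffeomorphic to a spherical space form.
\item[(2)] $\Sigma$ is a Cauchy hypersurface of a spacelike Zoll Lorentzian manifold if and only if it is diffeomorphic to a sphere or a real projective space.
\end{itemize}
\end{corollary}

\begin{proof}
If the spacelike geodesics are closed, Theorem \ref{low} shows that $\wt\Sigma$ is compact. So $\Sigma$ is a spherical space form, by Perelman's Theorem in dimension $3$ (see \cite{MT}). In the Zoll case $\pi_1(\Sigma)$ has order at most $2$, by Theorem \ref{lor}.

Conversely, let $g_\Sigma$ have constant curvature $1$. Then $-dt^2+\cosh^2(t)g_\Sigma$ is a globally hyperbolic quotient of de Sitter space. It is spacelike Zoll when $\Sigma$ is a sphere or a projective space.
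\end{proof}

Three questions are left open. We have not excluded compact spacelike Zoll Lorentzian manifolds of dimension $n\geq3$, although we know no example. For $n\geq5$, our proof allows unequal lengths only as long as $\Phi_\pi$ has no fixed point. Finally, the method gives mod $2$ information, and we do not know whether Theorem \ref{lor} holds with integer coefficients.

\begin{thebibliography}{99}

\bibitem{Adams} J.~F.~Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

\bibitem{Bau} F.~Bauermeister, \emph{Topological consequences of null-geodesic refocusing and applications to $Z^x$ manifolds}, J. Geom. Phys. 225 (2026), 105834.

\bibitem{BS} A.~N.~Bernal, M.~S\'anchez, \emph{On smooth Cauchy hypersurfaces and Geroch's splitting theorem}, Comm. Math. Phys. 243 (2003), 461--470.

\bibitem{Besse} A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

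\bibitem{BO} M.~B\"okstedt, I.~Ottosen, \emph{Homotopy orbits of free loop spaces}, Fund. Math. 162 (1999), 251--275.

\bibitem{Bott} R.~Bott, \emph{On manifolds all of whose geodesics are closed}, Ann. of Math. 60 (1954), 375--382.

\bibitem{Boucetta} M.~Boucetta, \emph{M\'etriques de Lorentz Zoll sur la surface de de Sitter}, Proyecciones 17 (1998), 13--21.

\bibitem{Bredon} G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{CM} E.~Calabi, L.~Markus, \emph{Relativistic space forms}, Ann. of Math. 75 (1962), 63--76.

\bibitem{CKS} V.~Chernov, P.~Kinlaw, R.~Sadykov, \emph{Topological properties of manifolds admitting a $Y^x$-Riemannian metric}, J. Geom. Phys. 60 (2010); arXiv:1005.5075.

\bibitem{CF} P.~E.~Conner, E.~E.~Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{FMRS} J.~Figueroa-O'Farrill, O.~Madden, S.~F.~Ross, J.~Sim\'on, \emph{Quotients of $AdS_{p+1}\times S^q$: causally well-behaved spaces and black holes}, arXiv:hep-th/0402094.

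\bibitem{FLS} U.~Frauenfelder, C.~Labrousse, F.~Schlenk, \emph{Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems}, J. Topol. Anal. 7 (2015), 407--451.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{MT} J.~Morgan, G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Amer. Math. Soc., 2007.

\bibitem{MS} P.~Mounoud, S.~Suhr, \emph{Pseudo-Riemannian geodesic foliations by circles}, Math. Z. 274 (2013); arXiv:1112.5652.

\bibitem{MS2} P.~Mounoud, S.~Suhr, \emph{On spacelike Zoll surfaces with symmetries}, J. Differential Geom. 102 (2016); arXiv:1402.5377.

\bibitem{ONeill} B.~O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, 1983.

\bibitem{Samelson} H.~Samelson, \emph{On manifolds with many closed geodesics}, Portugal. Math. 22 (1963), 193--196.

\bibitem{Toda} H.~Toda, \emph{Note on cohomology ring of certain spaces}, Proc. Amer. Math. Soc. 14 (1963), 89--95.

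\end{thebibliography}

\end{document}
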